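\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{shaded}{\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]}{\end{mdframed}}
\newcommand{\Tu}{T_{\mathrm{und}}}

\title{Deterministic Radio Broadcast with Few Transmissions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A broadcast protocol for radio networks is called \emph{$k$-shot} if no node transmits more than $k$ times. How fast can a deterministic $k$-shot protocol be on an $n$-node network of unknown topology? For constant $k$, the previous bounds were $\Omega(n^{1+1/k})$ and $O(n^2)$. We show that neither is the right answer. Up to polylogarithmic factors, for every $k\ge18$ the optimal time lies between
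\[
n^{1+\frac{1}{\sqrt{k/2}+1}}\qquad\text{and}\qquad n^{1+\frac{1}{\sqrt{k/2}-2}}.
\]
Thus $2/\epsilon^2+O(1/\epsilon)$ transmissions per node are necessary and sufficient for time $O(n^{1+\epsilon})$, in both directed and undirected networks. In directed networks, the threshold for near-linear time is of order $(\log n/\log\log n)^2$ transmissions. The lower bound holds for fully adaptive protocols with unbounded messages. The upper bound comes from a sparse graph with unique neighbors at every scale, and the lower bound from a weighted form of the hypergraph Moore bound.

We also consider the case with no limit on transmissions. For layered directed networks of depth $D$ we give a deterministic protocol with time $O(n\log D)$, which matches the lower bound of Clementi, Monti and Silvestri.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

In a radio network, a listening node receives a message only when exactly one of its in-neighbors transmits. The speed of broadcast therefore depends on unique neighbors. Attali, Parter, Peleg and Solomon \cite{APPS} studied what can be achieved in a single round. They showed that a well-chosen subset of the informed nodes reaches, up to a logarithmic factor, as many new nodes as ordinary expansion permits. They also showed that this factor is needed. Their core graph has receivers at logarithmically many degree scales, and one round covers only about as many receivers as one scale contains.

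We study the corresponding question from the side of the transmitter. A node that does not know the topology does not know how many other nodes it competes with. It must be prepared for every scale of contention, although each of its transmissions is useful at only a limited range of scales. This leads to a tradeoff between time and the number of transmissions, a standard measure of energy.

\paragraph{$k$-shot broadcast.}
Let $T(n,k)$ be the optimal worst-case time of a deterministic broadcast protocol in which each node transmits at most $k$ times, on directed $n$-node networks of unknown topology. Let $\Tu(n,k)$ be the same quantity for undirected networks.

\medskip
When the topology is known, the tradeoff is well understood. G\k{a}sieniec, Kantor, Kowalski, Peleg and Su \cite{GKKPS} proved a lower bound of $D+\Omega((n-D)^{1/(2k)})$ for diameter $D$, and Kantor and Peleg \cite{KP} nearly matched it. The latter paper also gives randomized protocols for unknown topology, in which the limit on transmissions costs a factor of $n^{O(1/k)}$.

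For deterministic protocols and unknown topology, a polynomial gap remained. Round robin uses one shot and $O(n^2)$ rounds. Karmakar, Koutris, Pagourtzis and Sakavalas \cite{KKPS} achieved $O(n^2/k)$ rounds for $k\le\sqrt n$. They proved that this is optimal for oblivious protocols, in which informed nodes follow a fixed global sequence of transmission sets. For general protocols and constant $k$, they proved a lower bound of $\Omega(n^{1+1/k})$. To our knowledge, it was not known whether any constant number of shots allows time $n^{2-\Omega(1)}$.

\paragraph{Unlimited transmissions.}
Without a limit on transmissions, near-linear time was first achieved by Chrobak, G\k{a}sieniec and Rytter \cite{CGR}. De Marco \cite{DM} obtained $O(n\log n\log\log n)$ rounds. Czumaj and Davies \cite{CD} obtained $O(n\log D\log\log D)$ rounds, where $D$ is now the eccentricity of the source. The number of transmissions per node in these protocols grows with $n$. The best lower bound is $\Omega(n\log D)$, proved by Clementi, Monti and Silvestri \cite{CMS} on layered directed networks.

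\subsection{Our Contribution}

We determine the tradeoff, including the leading constant in the exponent. All hidden constants below are absolute, and $k$ may depend on $n$.

\begin{shaded}
\begin{theorem}[Positive Result]\label{thm:pos}
For every $k\ge18$,
\[
T(n,k)=O\Big(n^{1+\frac{1}{\sqrt{k/2}-2}}\cdot\log^2 n\Big).
\]
\end{theorem}
\end{shaded}

In our protocol, the schedule of a node depends only on its label and on the time at which it was informed. The node places its shots at carefully chosen distances from that time, which is why the lower bound for oblivious protocols does not apply. More elaborate use of the history, or of control messages, gains almost nothing:

\begin{shaded}
\begin{theorem}[Negative Result]\label{thm:neg}
For every $k\ge1$,
\[
T(n,k)=\Omega\Big(n^{1+\frac{1}{\sqrt{k/2}+1}}\Big/\log^7 n\Big).
\]
The same bound, divided by $2^{\sqrt{2k}}$, holds for $\Tu(n,k)$.
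\end{theorem}
\end{shaded}

Since $\Tu(n,k)\le T(n,k)$, the two theorems immediately give the following.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item Fix $0<\epsilon<1$. In both directed and undirected networks, time $O(n^{1+\epsilon})$ is achievable if $k>2(1/\epsilon+2)^2$, and is not achievable if $k<2(1/\epsilon-1)^2$.
\item If $k\to\infty$ and $k=o((\log n/\log\log n)^2)$, then $T(n,k)=n^{1+(\sqrt2+o(1))/\sqrt k}$. If also $k=o(\log n)$, the same holds for $\Tu(n,k)$.
\item $T(n,k)\le n\log^{O(1)}n$ if and only if $k=\Omega((\log n/\log\log n)^2)$.
\end{enumerate}
\end{corollary}

Here is an informal explanation of the constant. To achieve time $n^{1+\epsilon}$, contention among $n^\sigma$ nodes must be resolved within $n^{\sigma+\epsilon}$ rounds. A shot fired about $n^\tau$ rounds after waking up helps at this scale only if $\sigma<\tau\le\sigma+\epsilon$. Say that its value is then $\tau-\sigma$. Over all scales, one shot has total value $\epsilon^2/2$. It turns out that scale $\sigma$ requires value $2(1-\sigma)$. These requirements integrate to $1$, so $k\approx2/\epsilon^2$.

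That value $2(1-\sigma)$ is enough follows from a random construction. That it is necessary is a statement about short even covers in hypergraphs, of the kind conjectured by Feige \cite{Fei} and proved, up to logarithmic factors, by Guruswami, Kothari and Manohar \cite{GKM}. Simpler proofs appear in \cite{HKM,HKMMS}. We need a version for edges of different sizes whose vertices lie at different scales. We prove it from scratch, following the Kikuchi graph method of \cite{WAM,GKM,HKM,HKMMS}.

Our last result concerns the other end of the tradeoff. A directed network is \emph{layered} if each arc leads from a node at some distance $i$ from the source to a node at distance $i+1$. The arcs between consecutive layers are otherwise arbitrary.

\begin{theorem}\label{thm:layered}
There is a deterministic protocol that completes broadcast on every layered network with layer sizes $n_0,\ldots,n_D$ in
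\[
O\Big(\sum_{i<D}n_i\log\frac{2n}{n_i}\Big)=O(n\log 2D)
\]
rounds. The nodes need not know $D$ or the layer sizes.
\end{theorem}

This removes the factor $\log\log D$ of \cite{CD} on the class of networks for which the $\Omega(n\log D)$ bound was proved. We do not settle whether $O(n\log n)$ rounds suffice on all directed networks. Theorem~\ref{thm:layered} shows that a larger lower bound cannot come from layered networks.

\subsection{Organization}

Section~\ref{sec:prel} describes the model. Section~\ref{sec:main} treats $k$-shot broadcast. It gives the framework (Section~\ref{sec:frame}), the positive result (Section~\ref{sec:pos}) and the negative result (Section~\ref{sec:neg}). Theorem~\ref{thm:layered} is proved in Section~\ref{sec:layered}.

\section{Preliminaries}\label{sec:prel}

\subsection{The Model}

A network is a directed graph whose nodes have distinct labels from $[n]=\{1,\ldots,n\}$, and in which every node is reachable from a source. An undirected network is one whose arcs come in opposite pairs. Time is divided into rounds, and in each round a node either transmits or listens. A listening node receives a message if exactly one of its in-neighbors transmits. Otherwise it receives nothing, and it cannot tell a collision from silence.

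The source is \emph{informed} at time $0$. Any other node becomes informed, or \emph{wakes up}, when it first receives a message, and it is silent until then. Broadcast is complete when all nodes are informed. A node knows $n$, its own label and the round number. (The round number can be appended to the messages.) Its actions are a deterministic function of these and of everything it has received. Message size and local computation are unrestricted.

We may assume that a $k$-shot protocol makes at most $k$ transmissions on \emph{every} local history, since a node can simply stop after the $k$th. As in \cite{CGR,DM,CD}, the tables used by our protocols are shown to exist by the probabilistic method. All nodes can find the same tables by exhaustive search.

\subsection{Notation}

Logarithms are to base $2$. We write $L=\lfloor\log n\rfloor$ and assume that $n$ is larger than a suitable absolute constant. Given a function $h$ on $[n]$ and a set $X\subseteq[n]$, we call $u\in X$ \emph{$h$-unique in $X$} if no other element of $X$ has the value $h(u)$. In the bipartite graph that joins each $u$ to $h(u)$, such an element gives a unique neighbor of $X$.

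An \emph{even cover} of a family of sets $(S_u)_{u\in U}$ is a nonempty $X\subseteq U$ such that every point belongs to $S_u$ for an even number of $u\in X$. If $S_u$ is the set of rounds in which $u$ transmits, then no member of an even cover ever transmits alone.

\section{Bounds on $k$-Shot Broadcast}\label{sec:main}

\subsection{Our Framework}\label{sec:frame}

Throughout this section, $y=\sqrt{k/2}$. Both proofs have an integer parameter $g$. They ask whether every set of $s$ nodes produces a round with a single transmitter within about $2^gs$ rounds. We show that this can be arranged when $g$ is slightly above $L/y$, and that it fails when $g$ is slightly below $L/y$.

For the positive result, we group the rounds into \emph{steps} of equal length and use the standard leading-layer argument (see, e.g., \cite{CD}).

\begin{lemma}\label{lem:reduction}
Suppose that the schedule of a node is determined by its label and its wake-up step. Suppose also that for every nonempty $X\subseteq[n]$ and all wake-up steps of its members, there is a round in which exactly one member of $X$ transmits, at most $G|X|$ steps after the first of these wake-ups. Then broadcast is complete by step $Gn$ on every network.
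\end{lemma}

\begin{proof}
Fix a node $z$, and let $V_d$ be the set of nodes whose distance \emph{to} $z$ is $d$. Consider the least $d$ for which $V_d$ contains an informed node. Suppose that this quantity takes the value $d\ge1$ for the first time in step $a$, when $u\in V_d$ is informed. Let $v\in V_{d-1}$ be an out-neighbor of $u$, and let $X$ be the set of in-neighbors of $v$ in $V_d$ that are ever informed.

The first wake-up in $X$ occurs in step $a$. Hence, by step $a+G|V_d|$, there is a round in which exactly one member of $X$ transmits. Every in-neighbor of $v$ lies in $V_0\cup\cdots\cup V_d$. So either a node closer to $z$ was informed before this round, or $v$ is informed in it. Summing over $d$ proves the lemma.
\end{proof}

\subsection{Positive Result: Unique Neighbors at Every Scale}\label{sec:pos}

A function has \emph{scale} $j$ if it maps $[n]$ into $\{0,\ldots,2^j-1\}$. We first construct a short list of functions in which every set has many unique elements, at a scale not far above the size of the set.

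\begin{lemma}\label{lem:hash}
For every integer $g\ge7$ there are functions $h_1,\ldots,h_K$ of scales $j_1,\ldots,j_K$, where
\[
K\le\frac{2(L+2g)^2}{(g-3)^2},
\]
with the following property. For every $X\subseteq[n]$ of size $s\ge1$, there is an $i$ such that $2^{j_i}\le2^{g+1}s$ and at least $s/g$ elements are $h_i$-unique in $X$.
\end{lemma}

\begin{proof}
For $1\le j\le L+2g$, put
\[
\nu_j=\frac{4(L+2g-j)}{(g-3)^2},\qquad
w_j=\Big\lfloor\sum_{i\le j}\nu_i\Big\rfloor-\Big\lfloor\sum_{i<j}\nu_i\Big\rfloor .
\]
Choose $w_j$ functions of scale $j$, uniformly and independently. Their total number is at most $\sum_j\nu_j\le2(L+2g)^2/(g-3)^2$.

Fix $s\in[n]$ and let $\sigma=\lceil\log s\rceil\le L+1$. On any interval of indices, the sum of the $w_j$ is at least the sum of the $\nu_j$ minus $1$. Apply this to the $g-3$ intervals $[\sigma+a,\sigma+g]$ with $4\le a\le g$, and use $\nu_{\sigma+x}\ge4(L+g-\sigma)/(g-3)^2$ for $x\le g$. We get
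\begin{align}
\sum_{x=4}^g(x-3)w_{\sigma+x}
&\ge\sum_{x=4}^g(x-3)\nu_{\sigma+x}-(g-3)\nonumber\\
&\ge2(L+g-\sigma)-(g-3)\;\ge\;2(L-\sigma+5).\label{eq:value}
\end{align}

Fix a set $X$ of size $s$, and let $h$ be one of the functions of scale $\sigma+x$, where $4\le x\le g$. Say that $h$ \emph{fails} if fewer than $s/g$ elements are $h$-unique in $X$. Expose the values of $h$ on $X$ one at a time, and call an element a \emph{repeat} if its value has appeared before. Conditioned on the past, an element is a repeat with probability at most $2^{-x}$. If $h$ fails, it takes at most $(s+s/g)/2$ values on $X$, so there are at least $s(1-1/g)/2$ repeats. A union bound over the set of repeats gives
\[
\Pr[h\text{ fails}]\le2^s\cdot2^{-xs(1-1/g)/2}\le2^{-s(x-3)/2}.
\]
By \eqref{eq:value}, the probability that all functions of scales $\sigma+4,\ldots,\sigma+g$ fail is at most $2^{-s(L-\sigma+5)}$.

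Since $n<2^{L+1}$ and $s>2^{\sigma-1}$, there are at most $(en/s)^s\le2^{s(L-\sigma+4)}$ sets of size $s$. Hence the probability that, for some set, all of its functions fail is at most $\sum_{s=1}^n2^{-s}<1$. Finally, $2^{\sigma+g}\le2^{g+1}s$.
\end{proof}

\paragraph{The protocol.}
A step consists of $K$ rounds. Suppose that node $u$ wakes up in step $a$. For each $i\in[K]$, it transmits in the $i$th round of step
\[
\big(\lfloor a/2^{j_i}\rfloor+1\big)\cdot2^{j_i}+h_i(u),
\]
and it makes no other transmissions. This step lies strictly between $a$ and $a+2^{j_i+1}$, and it is congruent to $h_i(u)$ modulo $2^{j_i}$. So the $i$th shot of $u$ can coincide with a shot of $u'$ only if $h_i(u)=h_i(u')$, whatever the wake-up times are.

The next lemma uses the idea, familiar from radio synchronizers \cite{DM,CD}, of passing to a suitable prefix of the wake-up order.

\begin{lemma}\label{lem:wake}
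The protocol satisfies the hypothesis of Lemma~\ref{lem:reduction} with $G=g\,2^{g+2}$.
\end{lemma}

\begin{proof}
Let the members $u_1,u_2,\ldots$ of $X$ wake up in steps $a_1\le a_2\le\cdots$, and put $a_{|X|+1}=\infty$. Let $s\ge1$ be the least index with $a_{s+1}\ge a_1+Gs$. Then $a_p\le a_1+G(p-1)$ for all $p\le s$.

Apply Lemma~\ref{lem:hash} to $X'=\{u_1,\ldots,u_s\}$, and let $h_i$ be the resulting function. At least $s/g$ elements are $h_i$-unique in $X'$, so the first of them, say $u_p$, has $p-1\le s-s/g$. Its $i$th shot is fired before step
\[
a_p+2^{j_i+1}\le a_1+G(s-s/g)+2^{g+2}s=a_1+Gs.
\]
No member of $X\setminus X'$ is awake at that time. No other member of $X'$ transmits in the same round, because $u_p$ is $h_i$-unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Since $k\ge18$, we have $y\ge3$. Take $g=\max\{7,\lceil(L+3y)/(y-2)\rceil\}$. Then $L+2g\le y(g-3)$, so $K\le2y^2=k$. Moreover, $g\le L/(y-2)+10$, and hence $Kg=O(L^2)$. By Lemmas~\ref{lem:reduction} and~\ref{lem:wake}, the number of rounds is $O(Kg\,2^gn)=O(n^{1+1/(y-2)}\log^2n)$.
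\end{proof}

\subsection{Negative Result: Worst-Case Networks}\label{sec:neg}

The proof has three stages. Section~\ref{sec:cover} shows that a large family of light sets has a short even cover. Section~\ref{sec:scale} shows that every family of $k$-shot schedules is light at some scale. Section~\ref{sec:network} chains the resulting even covers into a network.

\subsubsection{Short Even Covers}\label{sec:cover}

Fix an integer $g\ge1$. For a finite set $S$ of positive integers and an integer $s\ge1$, define the \emph{weight}
\[
\psi_s(S)=\sum_{t\in S,\ s<t\le2^gs}\Big(1+\frac12\log\frac ts\Big).
\]

\begin{lemma}\label{lem:cover}
Let $W=2^gs$, and let $(S_u)_{u\in U}$ be subsets of $[W]$ with $\psi_s(S_u)\le\Psi$. Let $r$ be an integer such that
\[
r>2s(g+1)^2+\Psi+g\qquad\text{and}\qquad|U|\ge12\,r\,2^{\Psi+g}.
\]
Then the family has an even cover of size at most $2r$.
\end{lemma}

\begin{proof}
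We may assume that the sets $S_u$ are nonempty and distinct, since otherwise there is an even cover of size $1$ or $2$. Write $\oplus$ for symmetric difference. We will construct a graph with few vertices and large minimum degree, all of whose edges have the form $\{x,x\oplus S_u\}$.

\emph{A distribution of small entropy.}
For $t\in[W]$ let $c_t=\max\{0,\log(t/s)\}\le g$, and for $x\subseteq[W]$ let $c(x)=\sum_{t\in x}c_t$. Let $\mu$ be the distribution on subsets of $[W]$ with $\mu(x)$ proportional to $2^{-c(x)}$. It includes each point $t$ independently, with probability $p_t=1/(1+2^{c_t})$.

For $t>s$ we have $p_t\le s/t$. The binary entropy of $p$ is at most $p\log(e/p)$, which is increasing on $(0,1]$. Hence the entropy of $\mu$ is at most
\begin{equation}\label{eq:entropy}
s+\sum_{t=s+1}^W\frac st\,(g+2)\le s+sg(g+2)=s(g+1)^2.
\end{equation}
Let $Z=\{x:\mu(x)>2^{-r}\}$, so that $|Z|<2^r$.

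\emph{Moves that do not decrease $\mu$.}
For $u\in U$, let $S_u^+=S_u\setminus[s]$. Choose an inclusion-minimal $A_u\subseteq S_u^+$ with $c(A_u)\ge c(S_u)/2$. Then $c(A_u)\le c(S_u)/2+g$. Define
\[
E_u=\{x:\ x\cap S_u^+=A_u\}.
\]
For $x\in E_u$ we have $c(x\oplus S_u)=c(x)+c(S_u)-2c(A_u)\le c(x)$. Therefore
\begin{equation}\label{eq:up}
\mu(x\oplus S_u)\ge\mu(x)\qquad\text{for all }x\in E_u.
\end{equation}
Since $p_t\ge2^{-c_t-1}$ and $1-p_t\ge1/2$, we have
\[
\mu(E_u)\ge2^{-|S_u^+|-c(A_u)}\ge2^{-\Psi-g}.
\]
Conditioned on $E_u$, the quantity $-\log\mu(x)$ equals $-\log\mu(E_u)$ plus the contribution of the coordinates outside $S_u^+$. This contribution is nonnegative, and by \eqref{eq:entropy} its mean is at most $s(g+1)^2$. By Markov's inequality and the assumption on $r$, it follows that $\mu(E_u\cap Z)\ge2^{-\Psi-g-1}$. Writing $d(x)=|\{u:x\in E_u\}|$, we obtain
\[
\sum_{x\in Z}\mu(x)\,d(x)\ge|U|\,2^{-\Psi-g-1}\ge6r.
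\]

\emph{A dense level set.}
For $0<\theta\le1$, let $Z_\theta=\{x\in Z:\mu(x)\ge\theta\}$. Then
\[
\int_0^1\sum_{x\in Z_\theta}d(x)\,d\theta\ge6r
\qquad\text{and}\qquad
\int_0^1|Z_\theta|\,d\theta\le1.
\]
So some nonempty $Z_\theta$ satisfies $\sum_{x\in Z_\theta}d(x)\ge6r|Z_\theta|$. For each $x\in Z_\theta$ and each $u$ with $x\in E_u$, join $x$ to $x\oplus S_u$ by an edge of color $u$. By \eqref{eq:up}, both ends lie in $Z_\theta$.

As the sets $S_u$ are nonempty and distinct, there are no loops and each edge is produced at most twice. Thus the graph has at least $3r|Z_\theta|$ edges. Repeatedly deleting vertices of degree less than $3r$ leaves a nonempty subgraph of minimum degree at least $3r$.

\emph{Counting walks.}
Fix a vertex $x_0$ of this subgraph. The edges at any vertex have distinct colors. So there are at least $(2r)^r$ walks of length $r$ from $x_0$ that use $r$ distinct colors. Each such walk is determined by its sequence of colors, and hence these walks use at least $(2r)^r/r!\ge2^r>|Z|$ different \emph{sets} of colors. Two different sets $B$ and $B'$ must therefore lead to the same endpoint. This means that $\bigoplus_{u\in B}S_u=\bigoplus_{u\in B'}S_u$, so $B\oplus B'$ is an even cover of size at most $2r$.
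\end{proof}

\subsubsection{Finding a Weak Scale}\label{sec:scale}

Let $\kappa=0$ in the directed case and $\kappa=k$ in the undirected case. Set
\begin{equation}\label{eq:param}
L'=L-\kappa-\lceil4\log L\rceil-6,\qquad
g=\Big\lfloor\frac{L'}{y+1}\Big\rfloor-3,\qquad
\Lambda=L'-g.
\end{equation}
Then $y(g+3)\le\Lambda$. We assume for now that $g\ge1$.

\begin{lemma}\label{lem:scale}
Let $(S_u)_{u\in U}$ be sets of positive integers, each of size at most $k$, with $|U|\ge2^{L-\kappa-2}$. Then there are an integer $s\ge1$ and a nonempty $X\subseteq U$ with $|X|\le2sL^3$, such that every $t\le2^gs$ belongs to $S_u$ for an even number of $u\in X$.
\end{lemma}

\begin{proof}
A point $t$ contributes to $\psi_{2^\sigma}$ only if $0<\log t-\sigma\le g$. Its total contribution over all integers $\sigma\ge0$ is therefore at most $\sum_{x=1}^g(1+x/2)\le(g+3)^2/4$. Hence, for each $u$,
\[
\sum_{\sigma=0}^{\Lambda}\psi_{2^\sigma}(S_u)
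\le\frac{k(g+3)^2}{4}=\frac{y^2(g+3)^2}{2}
\le\frac{\Lambda^2}{2}
\le\sum_{\sigma=0}^\Lambda(\Lambda-\sigma).
\]
So each $u$ has a scale $\sigma\in\{0,\ldots,\Lambda\}$ with $\psi_{2^\sigma}(S_u)\le\Lambda-\sigma$. Since $\Lambda+1\le L$, one value of $\sigma$ serves a set $U'$ of at least $2^{L-\kappa-2}/L$ indices.

Apply Lemma~\ref{lem:cover} to the sets $S_u\cap[2^gs]$, $u\in U'$, with $s=2^\sigma$, $\Psi=\Lambda-\sigma$ and $r=sL^3$. Its first condition holds because $g+1\le L$ and $\Psi+g\le L$. Its second condition holds because
\[
12\,r\,2^{\Psi+g}=12L^3\,2^{L'}\le12\cdot2^{L-\kappa-6}/L\le|U'|.\qedhere
\]
\end{proof}

\subsubsection{The Network}\label{sec:network}

Fix a $k$-shot protocol for $n$ nodes. We build a network in stages. After each stage we have a partial network $H$ with a distinguished node $c$, called its \emph{connector}. Initially, $H$ consists of the source alone, and the source is the connector.

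Each stage attaches new nodes to $H$ only through $c$. These nodes are silent until $c$ is informed, so they do not change the round $\tau$ in which this happens. If some connector is never informed, we attach all remaining nodes to it, and the protocol fails. So we may assume that $\tau$ is always finite.

\begin{claim}\label{cl:stage}
Suppose that at least $n/2$ labels are unused. Then, for some $s\ge1$, we can add at most $4sL^3$ nodes to $H$, including a new connector $c'$, so that $c'$ is still uninformed after round $\tau+2^gs$.
\end{claim}

\begin{proof}
Reserve two unused labels $v$ and $c'$, and let $U$ be the pool of all other unused labels. Then $|U|\ge2^{L-2}$. We will choose a nonempty $X\subseteq U$ and add the arcs
\[
c\to v,\qquad v\to u\quad\text{and}\quad u\to c'\quad(u\in X).
\]
In the undirected case we add their reverses as well.

To choose $X$, simulate the protocol on $H$ together with $v$, where $c$ is the only in-neighbor of $v$. Alongside, simulate each $u\in U$ as a node whose only in-neighbor is $v$, and discard its transmissions.

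In the undirected case, the transmissions of $X$ could prevent $v$ from hearing $c$. We therefore modify the simulation in each round in which $c$ transmits. Split the current pool into the labels that transmit in this round and those that do not, and keep the larger part. If we keep the transmitting part, then $v$ receives nothing in this round. Otherwise the round is simulated as usual. There are at most $k$ such rounds, so in both cases the final pool has at least $2^{L-\kappa-2}$ labels.

For $u$ in the final pool, let $S_u$ be the set of all $t$ such that $u$ transmits in round $\tau+t$ of the simulation. This is a set of at most $k$ positive integers. Let $s$ and $X$ be given by Lemma~\ref{lem:scale}. The stage adds $|X|+2\le4sL^3$ nodes.

We show by induction on the round that, up to round $\tau+2^gs$, the real execution agrees with the simulation and $c'$ is uninformed. Suppose this holds before some round in that range. Then the nodes act in this round as they do in the simulation. In particular, an even number of members of $X$ transmit, so neither $v$ nor $c'$ receives a message from $X$. The node $c'$ is silent, so the members of $X$ receive what they receive in the simulation. The same holds for the nodes of $H$.

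It remains to check whether $v$ hears $c$. In the directed case, $X$ has no effect on this. In the undirected case, whenever $c$ transmits, either all members of $X$ transmit or none does, according to the part that we kept. Since $X$ is nonempty, the outcome at $v$ is the simulated one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Apply Claim~\ref{cl:stage} until fewer than $n/2$ labels are unused, and attach the remaining nodes to the last connector. The stages add at least $n/4$ nodes in total. Each stage delays the broadcast by at least $2^g/(4L^3)$ rounds per node that it adds. The broadcast time is therefore at least
\[
\frac{n\,2^g}{16L^3}.
\]
This bound also holds when $g<1$, since a path requires $n-1$ rounds. By \eqref{eq:param},
\[
2^g=\Omega\big(n^{1/(y+1)}\cdot2^{-\kappa/(y+1)}\cdot L^{-4}\big).
\]
As $k/(y+1)\le\sqrt{2k}$, both statements follow.
\end{proof}

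\section{A tight bound on the broadcast time in layered networks}\label{sec:layered}

We now drop the limit on transmissions. If $s$ nodes start together, selective families isolate one of them in $O(s\log(2n/s))$ rounds, which is optimal \cite{CMS}. The nodes of a layer, however, may be informed at different times. We show that the same bound holds for arbitrary wake-up times, provided that time is measured from the \emph{last} wake-up.

\begin{lemma}\label{lem:last}
There is a schedule, determined by the label of a node and its wake-up round, with the following property. If all members of a set $X$ of size $s\ge1$ wake up by round $a$, then exactly one of them transmits in some round no later than $a+O(s\log(2n/s))$.
\end{lemma}

The difficulty is that a few recent nodes may have all their transmissions masked by many older ones. We separate nodes of different ages by the logarithm of their age modulo a number $M$. A large $M$ is needed only when the recent nodes are few, and then a small share of the rounds is enough for them. So all values of $M$ can run together at constant overhead.

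We use the following standard lossless expanders.

\begin{lemma}\label{lem:lossless}
Let $b\ge256$ and $d\ge\max\{8,\,11+\log(n/b)\}$ be integers. There are functions $f_1,\ldots,f_d:[n]\to[b]$ with the following property. For every $Y\subseteq[n]$ with $|Y|\le b/256$, there are at least $d|Y|/2$ pairs $(u,i)$ such that $u$ is $f_i$-unique in $Y$.
\end{lemma}

\begin{proof}
Choose the functions at random, and fix $Y$ of size $m\ge1$. If $Y$ violates the claim, then there are more than $dm/4$ repeats in total, in the sense of the proof of Lemma~\ref{lem:hash}. The probability of this is at most
\[
2^{dm}(m/b)^{dm/4}\le(m/b)^{dm/8}\le\big(2^{8-d}\,m/b\big)^m.
\]
Multiplying by $(en/m)^m$ gives at most $2^{-m}$. These terms sum to less than $1$.
\end{proof}

\paragraph{Channels.}
Let $C$ be a large constant, and put $J=\lceil\log(Cn)\rceil$. For $1\le M\le J$, let $P_M$ be the power of two in $[2M^3,4M^3)$. To each pair $(M,\rho)$ with $0\le\rho<M$, assign a residue class of rounds modulo $P_M$, called \emph{channel} $(M,\rho)$. The total density of these classes is $\sum_MM/P_M<1$. Since the moduli are powers of two, we can make the classes disjoint by choosing them greedily in increasing order of modulus.

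\paragraph{Frames.}
A node that wakes up in round $a$ has a \emph{frame} of each scale $j\in[J]$. This is the interval $F_j(a)$ of $2^j$ rounds that begins with round $(\lfloor a/2^j\rfloor+3)\,2^j$. Note that
\begin{equation}\label{eq:frame}
F_j(a)\subseteq\big(a+2^{j+1},\ a+2^{j+2}\big),
\end{equation}
so the frames of a node are disjoint.

\paragraph{The schedule.}
Let $\ell_j=J-j+1$. For $1\le M\le\ell_j$, let $d_{j,M}$ be the least power of two that is at least
\[
\max\{64\ell_j,\,2^M\}\quad\text{if }M<\ell_j,
\qquad\qquad 64\ell_j\quad\text{if }M=\ell_j.
\]
For fixed $M$, this number does not increase with $j$.

Put $d=d_{j,M}$ and $b=2^j/(dP_M)$. If $b<256$, the pair $(j,M)$ is not used. Otherwise, divide each frame of scale $j$ into $d$ equal \emph{blocks}. Each block contains $b$ rounds of channel $(M,j\bmod M)$. In the $i$th block of its frame, node $u$ transmits in the $f_i(u)$th of these rounds. Here $f_1,\ldots,f_d$ are given by Lemma~\ref{lem:lossless} and depend only on $(j,M)$. That lemma applies because $d\ge64\ell_j$ implies
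\[
11+\log(n/b)\le11+\ell_j+\log d+\log(4\ell_j^3)\le d.
\]

\begin{proof}[Proof of Lemma~\ref{lem:last}]
We may assume that the last wake-up in $X$ occurs in round $a$. Let $j$ be the least scale with $2^j\ge Cs\ell_j$. It exists because $J$ qualifies. Write $\ell=\ell_j$. From $2^j\ge Cs$ we get $\ell\le\log(n/s)+2$. By minimality, $2^{j-1}<Cs(\ell+1)$. Hence $2^j=O(s\log(2n/s))$, and it suffices to find the required round in $F=F_j(a)$.

By \eqref{eq:frame}, all frames of members of $X$ at scales below $j$ end before $F$ begins. Let $Y\subseteq X$ consist of the nodes whose frame of scale $j$ is $F$, and let $m=|Y|\ge1$. Any other member of $X$ that transmits during $F$ does so in a single frame of larger scale, which contains $F$.

Let $q$ be the least integer with $2^q>2s/m$. Then $q\ge2$ and $m\le4s\,2^{-q}$. Choose
\[
M=q\quad\text{if }q^3<\ell,\qquad\qquad M=\ell\quad\text{otherwise},
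\]
and let $d=d_{j,M}$. In the first case,
\[
m\,d\,P_M\le4s2^{-q}\,(2^q+128\ell)\cdot4q^3=O(s\ell).
\]
In the second case, $\ell\le q^3$, and so
\[
m\,d\,P_M\le4s2^{-q}\cdot128\ell\cdot4\ell^3\le2^{11}s\ell\cdot q^92^{-q}=O(s\ell).
\]
The hidden constants do not depend on $C$. For large $C$ we therefore have $m\le b/256$, where $b=2^j/(dP_M)$. In particular, the pair $(j,M)$ is used. By Lemma~\ref{lem:lossless}, $F$ contains at least $dm/2$ rounds of channel $(M,j\bmod M)$ in which exactly one member of $Y$ transmits.

A node of $X\setminus Y$ can use this channel during $F$ only in a frame of scale $j'\ge j+M$. If $M=\ell$, then $j+M>J$, so there is no such scale and we are done.

Suppose that $M=q<\ell$. The blocks of such a node have length $2^{j'}/d_{j',M}\ge2^{j+M}/d$. These blocks and $F$ are dyadic intervals, and $d\ge2^M$. So $F$ meets at most $d\,2^{-M}$ of the blocks, and the node transmits on our channel once per block. Altogether, $X\setminus Y$ occupies at most $s\,d\,2^{-q}<dm/2$ rounds of the channel in $F$. Thus at least one of the rounds found above has exactly one transmitter in all of $X$.
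\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layered}]
Every informed node follows the schedule of Lemma~\ref{lem:last}. Suppose that all nodes of layer $i$ are informed by round $a$. The in-neighbors of a node in layer $i+1$ form a nonempty subset of layer $i$. The function $s\log(4n/s)$ is increasing on $(0,n]$. So, by Lemma~\ref{lem:last}, all of layer $i+1$ is informed by round $a+O(n_i\log(4n/n_i))$. Summing over the layers gives the first bound. By concavity and monotonicity, $\sum_{i<D}n_i\log(4n/n_i)\le n\log4D$, which gives the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APPS}
S.~Attali, M.~Parter, D.~Peleg and S.~Solomon.
Wireless expanders. arXiv:1802.07177, 2018.

\bibitem{CGR}
M.~Chrobak, L.~G\k{a}sieniec and W.~Rytter.
Fast broadcasting and gossiping in radio networks.
\emph{Journal of Algorithms} 43, 2002.

\bibitem{CMS}
A.~Clementi, A.~Monti and R.~Silvestri.
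Distributed broadcast in radio networks of unknown topology.
\emph{Theoretical Computer Science} 302, 2003.

\bibitem{CD}
A.~Czumaj and P.~Davies.
Deterministic communication in radio networks.
\emph{SIAM Journal on Computing} 47, 2018. arXiv:1506.00853.

\bibitem{DM}
G.~De Marco.
Distributed broadcast in unknown radio networks.
\emph{SIAM Journal on Computing} 39, 2010.

\bibitem{Fei}
U.~Feige.
Small linear dependencies for binary vectors of low weight.
In \emph{Building Bridges: Between Mathematics and Computer Science}, Springer, 2008.

\bibitem{GKKPS}
L.~G\k{a}sieniec, E.~Kantor, D.~Kowalski, D.~Peleg and C.~Su.
Time efficient $k$-shot broadcasting in known topology radio networks.
\emph{Distributed Computing} 21, 2008.

\bibitem{GKM}
V.~Guruswami, P.~Kothari and P.~Manohar.
Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random.
In \emph{Proc.\ STOC}, 2022.

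\bibitem{HKM}
J.-T.~Hsieh, P.~Kothari and S.~Mohanty.
A simple and sharper proof of the hypergraph Moore bound.
In \emph{Proc.\ SODA}, 2023.

\bibitem{HKMMS}
J.-T.~Hsieh, P.~Kothari, S.~Mohanty, D.~Munh\'a Correia and B.~Sudakov.
Small even covers, locally decodable codes and restricted subgraphs of edge-colored Kikuchi graphs.
arXiv preprint, 2024.

\bibitem{KP}
E.~Kantor and D.~Peleg.
Efficient $k$-shot broadcasting in radio networks.
In \emph{Proc.\ DISC}, 2009.

\bibitem{KKPS}
S.~Karmakar, P.~Koutris, A.~Pagourtzis and D.~Sakavalas.
$k$-shot broadcasting in ad hoc radio networks.
arXiv preprint, 2016.

\bibitem{WAM}
A.~Wein, A.~El Alaoui and C.~Moore.
The Kikuchi hierarchy and tensor PCA.
In \emph{Proc.\ FOCS}, 2019.

\end{thebibliography}

\end{document}
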